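\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of geodesic restriction estimates]
{An elementary proof of improved geodesic restriction estimates
on surfaces with nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge and Zelditch proved that on a compact surface of nonpositive curvature
the restriction of a normalized eigenfunction of frequency $\la$ to a
unit-length geodesic has $L^2$-norm $o(\la^{1/4})$, uniformly in the geodesic.
We give a short self-contained proof which stays in Fermi coordinates and uses
neither the wave equation nor the universal cover. By Plancherel's theorem, the
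restriction is close to a Gaussian average taken across the geodesic. By Green's
formula, this average is controlled by the pairing of the eigenfunction with any
later piece of a single Gaussian beam. In nonpositive curvature the beam spreads
out, so that distant pieces are almost orthogonal, and the average has to be small.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian surface without boundary,
$K$ is its Gauss curvature, and $e_\la$ satisfies
$$-\Delta_g e_\la=\la^2e_\la,\qquad \la\ge1.$$
We write $\varPi$ for the set of geodesic segments of length one and $ds$ for
arc length. Our purpose is to give an elementary proof of the following theorem
of Sogge and Zelditch \cite{SZ}.

\begin{theorem}\label{main}
Suppose that $K\le0$. For every $\varepsilon>0$ there is a
$\la(\varepsilon)<\infty$ such that
\begin{equation}\label{eq:main}
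\sup_{\gamma\in\varPi}\Bigl(\int_\gamma|e_\la|^2\,ds\Bigr)^{\frac12}
\le\varepsilon\la^{\frac14}\|e_\la\|_{L^2(M)},\qquad\la>\la(\varepsilon).
\end{equation}
\end{theorem}

With a constant in place of $\varepsilon$, this inequality holds on every compact
surface. That result is due to Burq, G\'erard and Tzvetkov \cite{BGT}, following
work of Reznikov \cite{Rez} on hyperbolic surfaces, and the highest weight
spherical harmonics show that it cannot be improved on the round sphere.

One reason for the interest in \eqref{eq:main} is its connection with
$L^p$-norms, found by Bourgain \cite{Bo} and Sogge \cite{SKN}. It is proved in
\cite{SKN} that if the conclusion of Theorem~\ref{main} holds on a compact surface,
then the bound $\|e_\la\|_p=O(\la^{\frac12(\frac12-\frac1p)})\|e_\la\|_2$ of
\cite{S88} holds there with $o$ in place of $O$ when $2<p<6$. As in \cite{SZ}, one
therefore has the following consequence.

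\begin{corollary}\label{cor}
If $K\le0$ and $2<p<6$, then
$\|e_\la\|_{L^p(M)}=o\bigl(\la^{\frac12(\frac12-\frac1p)}\bigr)\|e_\la\|_{L^2(M)}$
as $\la\to\infty$.
\end{corollary}

The original proof of Theorem~\ref{main} reproduces $e_\la$ by a long time average
of the wave group. Directions transverse to $\gamma$ are removed with Fourier
integral operators, and periodic geodesics are then treated by means of the
Hadamard parametrix on the universal cover. Chen and Sogge \cite{CS} replaced the
microlocal step by theorems on oscillatory integral operators, and reached the
$L^4(\gamma)$-norm. Blair and Sogge \cite{BS} used Toponogov's theorem and
$\la$-dependent pseudodifferential cutoffs to replace $\varepsilon$ by
$C(\log\la)^{-1/4}$. All three arguments need the asymptotics of the wave kernel
for large times, and all three divide a sum over the deck group according to the
position of its elements relative to the geodesic. More recently, Blair \cite{Bl}
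has bounded microlocal Kakeya-Nikodym norms under growth conditions on the
linearized geodesic flow. He dispenses with the universal cover by building a
parametrix for the half-wave group out of Gaussian wave packets.

The proof given below needs no parametrix for the wave group, no microlocal
analysis and no stationary phase, and it makes no distinction between periodic and
nonperiodic geodesics. Its tools are Plancherel's theorem, Green's formula and the
elliptic estimate $\|e_\la\|_{H^2}\le C\la^2\|e_\la\|_{L^2}$. In particular, the
bound of \cite{BGT} is not assumed. We test $e_\la$ against one explicit Gaussian
beam, and the sign of the curvature is used in one line, to show that this beam
becomes low and wide. A low and wide function is almost orthogonal to a tall and
narrow one, however their supports meet. For this reason we never have to ask how
the geodesic returns to itself.

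Several of the ingredients are borrowed. The Gaussian beam is the classical one of
Babi\v{c} and Buldyrev \cite{BB} and Ralston \cite{Ra}. The idea that the
instability of a geodesic can be exploited through the spreading of Gaussians is
central to \cite{Bl}, which is the work closest in spirit to ours, and averaging
over long times is the strategy of \cite{SKN} and \cite{SZ}. Our estimate
\eqref{eq:A} is an elementary relative of Tataru's trace estimates \cite{Ta} and of
the comparisons between geodesics and tubes in \cite{Bo} and \cite{SKN}; its
mechanism is that of one-dimensional local smoothing \cite{KPV}. The almost
orthogonality of functions living at different scales is familiar from profile
decompositions (see, e.g., \cite{Ge}). What we contribute is the argument that puts
these together.

\section{Proof of the restriction estimate}

We normalize $\|e_\la\|_{L^2(M)}=1$. After multiplying $g$ by a large constant we
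may assume that $|K|\le1$ and that the injectivity radius is at least $10$. This is
harmless, since each of the original unit segments is covered by a bounded number of
the new ones. All constants below may depend on $(M,g)$, but none depends on $\la$
or on the geodesic.

Let $\gamma:\R\to M$ be a unit speed geodesic with a parallel unit normal $\nu$, and
let
$$\Phi(t,y)=\exp_{\gamma(t)}\bigl(y\nu(t)\bigr)$$
be the Fermi map. By the tubular neighborhood theorem and the compactness of the
unit tangent bundle, there is a $\rho\in(0,1]$, independent of $\gamma$, such that
$\Phi$ embeds the rectangle $Q_I=I\times(-\rho,\rho)$ whenever $I$ is an interval
of length at most $4$. On the whole strip $\R\times(-\rho,\rho)$ we have
$\Phi^*g=J^2dt^2+dy^2$, where
$$J_{yy}+(K\circ\Phi)J=0,\qquad J(t,0)=1,\qquad J_y(t,0)=0.$$
Thus $\frac12\le J\le2$, and the derivatives of $J$ are bounded uniformly in
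$\gamma$. If $k(t)=K(\gamma(t))$, then $J=1-\frac12ky^2+O(|y|^3)$, and the
Laplacian of the strip is
\begin{equation}\label{eq:lap}
\begin{split}
\Delta&=J^{-1}\partial_t\,J^{-1}\partial_t+J^{-1}\partial_y\,J\,\partial_y\\
&=\bigl(1+k(t)y^2+O(|y|^3)\bigr)\partial_t^2+\partial_y^2
+O(y^2)\,\partial_t+O(|y|)\,\partial_y .
\end{split}
\end{equation}
The function $u=e_\la\circ\Phi$ solves $(\Delta+\la^2)u=0$ on the strip. Since
$\|e_\la\|_{H^j(M)}\le C\la^j$ for $j=0,1,2$, it satisfies
\begin{equation}\label{eq:H2}
\|\partial^\alpha u\|_{L^2(Q_I)}\le C\la^{|\alpha|},\qquad|\alpha|\le2,\quad|I|\le4.
\end{equation}

Given a parameter $N\ge1$, we introduce the two widths
$$\delta=N\la^{-\frac12},\qquad\sigma=N^{-3}\la^{-\frac12},$$
and we take $\la$ so large that $2\delta<\rho$. We shall compare $u(t,0)$ with its
Gaussian average across the geodesic,
$$A(t)=\int_{-\rho}^{\rho}u(t,y)\,G(y)\,dy,\qquad
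G(y)=(2\pi\sigma^2)^{-\frac12}e^{-y^2/2\sigma^2}.$$
Theorem~\ref{main} will be a consequence of two estimates. The first, in which $C$
is independent of $N$, is
\begin{equation}\label{eq:A}
\|u(\,\cdot\,,0)-A\|_{L^2([0,1])}\le CN^{-\frac12}\la^{\frac14}.
\end{equation}
The second is that, for each fixed $N$,
\begin{equation}\label{eq:B}
\sup_\gamma|A(0)|=o(\la^{\frac14}),\qquad\la\to\infty.
\end{equation}
Indeed, as $\gamma(\,\cdot+t)$ is also a geodesic, \eqref{eq:B} gives
$\sup_{\gamma,t}|A(t)|=o(\la^{1/4})$. We therefore obtain \eqref{eq:main} by first
choosing $N$ so that $CN^{-1/2}\le\varepsilon/2$ and then taking $\la$ large.

\medskip

We begin with \eqref{eq:A}, which holds on any surface. Fix
$\beta\in C_0^\infty((-2,2))$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$, and put
$$v(t,y)=\beta(t)\,b(y)\,u(t,y),\qquad b(y)=\beta(y/\delta).$$
Then $(\partial_t^2+\partial_y^2+\la^2)v=F_0+\partial_yF_1$ on $\R^2$, where
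$$F_0=\beta b\,(\partial_t^2+\partial_y^2-\Delta)u+b\,(2\beta'u_t+\beta''u)-\beta b''u,
\qquad F_1=2\beta b'u.$$
Since $|y|\le2\delta$ on the support of $b$, \eqref{eq:lap} and \eqref{eq:H2} give
$\|F_0\|_2\le C(\delta^2\la^2+\la+\delta^{-2})\le CN^2\la$. By our choice of
$\sigma$, we consequently have
\begin{equation}\label{eq:F}
\|v\|_2\le C,\qquad\sigma\|F_0\|_2+\|F_1\|_2\le C\delta^{-1}.
\end{equation}

Let $(\tau,\xi)$ be the Fourier variables dual to $(t,y)$, so that
$(\la^2-\tau^2-\xi^2)\hat v=\hat F_0+i\xi\hat F_1$. Put
$$\mu(\tau)=\max(\la^2-\tau^2,0)^{\frac12},\qquad
m(\xi)=1-\hat G(\xi)=1-e^{-\sigma^2\xi^2/2}.$$
We have $|\la^2-\tau^2-\xi^2|\ge|\xi|\,\bigl||\xi|-\mu\bigr|$ and
$0\le m\le\min(1,\sigma|\xi|)$, whence
$$\bigl||\xi|-\mu\bigr|\;m\,|\hat v|\le\sigma|\hat F_0|+|\hat F_1|.$$
By \eqref{eq:F} and Plancherel's theorem, the function
$H=\bigl(1+\delta\bigl||\xi|-\mu\bigr|\bigr)\,m\,\hat v$ therefore satisfies
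$\|H\|_{L^2(\R^2)}\le C$. Now the Fourier transform of
$t\mapsto v(t,0)-\int v(t,y)G(y)\,dy$ is $(2\pi)^{-1}\int m\hat v\,d\xi$, and the
Cauchy-Schwarz inequality gives
$$\Bigl|\int m\hat v\,d\xi\Bigr|^2
\le\int\frac{d\xi}{(1+\delta||\xi|-\mu|)^2}\,\int|H|^2\,d\xi
\le\frac4\delta\int|H|^2\,d\xi.$$
Integrating in $\tau$, we find that
\begin{equation}\label{eq:v}
\Bigl\|v(\,\cdot\,,0)-\int v(\,\cdot\,,y)\,G(y)\,dy\Bigr\|_{L^2(\R)}\le C\delta^{-\frac12}.
\end{equation}
For $0\le t\le1$ we have $v=u$ when $|y|\le\delta$. Since $G(y)\le1/|y|$, for such $t$
$$\Bigl|A(t)-\int v(t,y)\,G(y)\,dy\Bigr|
\le\int_{\delta<|y|<\rho}\frac{|u(t,y)|}{|y|}\,dy
\le(2/\delta)^{\frac12}\,\|u(t,\,\cdot\,)\|_{L^2(-\rho,\rho)}.$$
This, \eqref{eq:H2} and \eqref{eq:v} prove \eqref{eq:A}, because
$\delta^{-1/2}=N^{-1/2}\la^{1/4}$.

\medskip

We turn to \eqref{eq:B}. From now on $N$ is fixed and constants may depend on it.
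Constants written $C_T$, and those implicit in $O_T$, may also depend on a time
$T\ge1$; we take them to be nondecreasing in $T$.

Set $\kappa=N^6$, so that $\sigma^{-2}=\kappa\la$, and let $Y$ be the complex
solution of the Jacobi equation
$$Y''+k(t)Y=0,\qquad Y(0)=1,\qquad Y'(0)=i\kappa.$$
The Wronskian $\Im(\overline YY')$ is identically $\kappa$. Hence $Y$ never vanishes,
and $\Gamma=Y'/Y$ satisfies
\begin{equation}\label{eq:ric}
\Gamma'+\Gamma^2+k=0,\qquad\Im\Gamma=\kappa|Y|^{-2}.
\end{equation}
On $[0,T+1]$ Gronwall's inequality gives $|Y|+|Y'|\le C_T$. Then
$|Y|^{-1}\le|Y'|/\kappa\le C_T$, and by \eqref{eq:ric} $\Gamma$, $\Gamma'$ and
$\Gamma''$ are $O_T(1)$. Using the continuous branch of $Y^{-1/2}$ which equals $1$
at $t=0$, we define the Gaussian beam
$$w(t,y)=\la^{\frac14}\,Y(t)^{-\frac12}\,e^{i\la(t+\frac12\Gamma(t)y^2)}.$$
Its initial value is the real function
$w(0,y)=(2\pi/\kappa)^{1/2}\la^{-1/4}G(y)$, and its modulus is
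\begin{equation}\label{eq:mod}
|w(t,y)|=\la^{\frac14}\,|Y(t)|^{-\frac12}\,e^{-\kappa\la y^2/2|Y(t)|^2}.
\end{equation}
In particular, if $\omega=1+\la y^2$, then
\begin{equation}\label{eq:mom}
\int\omega^4|w(t,y)|^2\,dy\le C_T,\qquad0\le t\le T+1.
\end{equation}

Let us check that $w$ is an approximate solution for $0\le t\le T+1$ and $|y|<\rho$.
We have $w_y=i\la\Gamma yw$ and $w_t=(i\la+q)w$, where
$q=\frac i2\la\Gamma'y^2-\frac12\Gamma$. Both $q$ and $q_t$ are $O_T(\omega)$, and so
$$w_{tt}=\bigl(-\la^2-\la^2\Gamma'y^2-i\la\Gamma+O_T(\omega^2)\bigr)w,\qquad
w_{yy}=\bigl(i\la\Gamma-\la^2\Gamma^2y^2\bigr)w.$$
We insert these in \eqref{eq:lap}, noting that $\omega\le2\la$ and
$\la^2|y|^3\le\la^{1/2}\omega^2$. The result is
\begin{equation}\label{eq:quasi}
(\Delta+\la^2)w=-\la^2y^2(\Gamma'+\Gamma^2+k)\,w+O_T(\la^{\frac12}\omega^2|w|)
=O_T(\la^{\frac12}\omega^2|w|),
\end{equation}
by \eqref{eq:ric}.

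Next we cut off the beam. Let $\chi(y)=\beta(2y/\rho)$, and let $\eta(t)$ be a
translate of a fixed smooth function, equal to $1$ for $t\le T$ and to $0$ for
$t\ge T+1$. The function $\psi=\eta(t)\chi(y)\Im w$ vanishes at $t=0$. Green's
formula on the half-strip $t>0$ therefore reads
\begin{equation}\label{eq:green}
\int_{-\rho}^\rho u(0,y)\,\psi_t(0,y)\,\frac{dy}{J(0,y)}
=-\int_0^{T+1}\!\!\int_{-\rho}^\rho u\,(\Delta+\la^2)\psi\;J\,dy\,dt.
\end{equation}

Consider first the left side. As $w(0,y)$ is real and $\chi/J=1+O(y^2)$, we have
$\psi_t/J=(\la+O(\omega))\,w$ at $t=0$. Also, by the fundamental theorem of calculus
and \eqref{eq:H2},
$$\int_{-\rho}^\rho|u(0,y)|^2\,dy
\le\iint_{Q_{[0,1]}}\bigl(|u|^2+2|u|\,|u_t|\bigr)\,dt\,dy\le C\la.$$
Thus, by \eqref{eq:mom}, the left side of \eqref{eq:green} is
$(2\pi/\kappa)^{1/2}\la^{3/4}A(0)+O(\la^{1/2})$.

On the right side, $(\Delta+\la^2)\psi$ is the imaginary part of
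$$\eta\chi\,(\Delta+\la^2)w+2J^{-2}\eta'\chi\,w_t+2\eta\chi'\,w_y+w\,\Delta(\eta\chi).$$
Since $|y|\ge\rho/2$ on the support of $\chi'$, the last two terms are
$O_T(\omega|w|)$. By \eqref{eq:quasi} and the formula for $w_t$, it follows that
$$|(\Delta+\la^2)\psi|\le C\la\,\mathbf 1_{[T,T+1]}(t)\,|w|+C_T\la^{\frac12}\omega^2|w|,$$
with $C$ independent of $T$. In view of \eqref{eq:H2} and \eqref{eq:mom}, the second
term contributes $O_T(\la^{1/2})$ to \eqref{eq:green}. To express the first, recall
that $\Phi$ embeds $Q_{[T,T+1]}$, and let $f_T$ be the function on $M$ which equals
$|w|\circ\Phi^{-1}$ on the image of this rectangle and is zero elsewhere. Dividing
\eqref{eq:green} by $\la$, we have shown that for every $T\ge1$
\begin{equation}\label{eq:key}
\la^{-\frac14}|A(0)|\le C\int_M|e_\la|\,f_T\,dV_g+C_T\la^{-\frac12}.
\end{equation}

It remains to see that $|e_\la|$ cannot correlate with all of the $f_T$. Integrating
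\eqref{eq:mod} in $y$ gives
\begin{equation}\label{eq:L2L1}
\|f_T\|_{L^2(M)}\le C,\qquad\|f_T\|_{L^1(M)}\le B_T\la^{-\frac14},
\end{equation}
where $C$ is independent of $T$, and $B_T$ is a constant of the same type as $C_T$.
Now, for the first time, we use the hypothesis $K\le0$. It makes $\Im Y$ convex for as
long as it is nonnegative, so that $|Y(t)|\ge\Im Y(t)\ge\kappa t\ge t$ for $t\ge0$.
By \eqref{eq:mod},
\begin{equation}\label{eq:sup}
\|f_T\|_{L^\infty(M)}\le T^{-\frac12}\la^{\frac14}.
\end{equation}
Choose $1=T_1<T_2<\cdots$, independently of $\gamma$ and $\la$, so that
$T_j^{1/2}\ge B_{T_1}+\dots+B_{T_{j-1}}$. Then \eqref{eq:L2L1} and \eqref{eq:sup} yield
\begin{equation}\label{eq:orth}
\int_Mf_{T_j}\,\bigl(f_{T_1}+\dots+f_{T_{j-1}}\bigr)\,dV_g\le1,\qquad j\ge2,
\end{equation}
and hence $\|f_{T_1}+\dots+f_{T_n}\|_{L^2(M)}^2\le Cn$ for every $n$. If we average
\eqref{eq:key} over $T=T_1,\dots,T_n$ and apply the Cauchy-Schwarz inequality, we obtain
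$$\la^{-\frac14}|A(0)|\le Cn^{-\frac12}+C_{T_n}\la^{-\frac12}.$$
Letting first $\la$ and then $n$ tend to infinity gives \eqref{eq:B}. The proof of
Theorem~\ref{main} is complete. \qed

\section{Concluding remarks}

Since the sign of the curvature entered only through \eqref{eq:sup}, the same proof
gives a more general statement.

\begin{theorem}\label{general}
The conclusion of Theorem~\ref{main} holds on any compact surface on which every
geodesic ray carries an unbounded normal Jacobi field. In particular, it holds on
compact surfaces without conjugate points.
\end{theorem}

To see this, note that $\Re Y$ and $\Im Y$ span the solutions of the Jacobi equation,
so that $|Y|$ is unbounded on $[0,\infty)$ for each $\gamma$. Since $Y(t)$ depends
continuously on $\gamma'(0)$ and the unit tangent bundle is compact, for every $R$
there is a $T^*(R)$ such that each $\gamma$ has a time $t_0\in[2,T^*(R)]$ with
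$|Y(t_0)|>2R$. Let $Z=\Re(Y/Y(t_0))$, and choose the sign for which $\pm Z'(t_0)\ge0$.
As $k\le1$, Sturm's comparison theorem gives $Z(t_0\pm s)\ge\cos s\ge\frac12$ for
$0\le s\le1$. Thus $|Y|\ge R$ on an interval $[T,T+1]$ with $1\le T\le T^*(R)$, and for
this $T$ we have
$$\|f_T\|_{L^\infty(M)}\le R^{-\frac12}\la^{\frac14}$$
in place of \eqref{eq:sup}. Now take $R_1=1$ and
$R_j^{1/2}\ge\sum_{i<j}B_{T^*(R_i)}$, and let $T_j$ be the time corresponding to $R_j$.
Then \eqref{eq:orth} holds as before. The $T_j$ now depend on $\gamma$, but their upper
bounds $T^*(R_j)$ do not, and so we again get \eqref{eq:B}.

For the last assertion, suppose that $|Y|$ is bounded along some ray. By
\eqref{eq:ric}, $(\arg Y)'=\kappa|Y|^{-2}$ is then bounded below by a positive
constant. Hence $\arg Y$ reaches $\pi$, and the Jacobi field $\Im Y$, which vanishes at
$t=0$, has a second zero. This produces a pair of conjugate points and proves
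Theorem~\ref{general}.

The hypothesis of Theorem~\ref{general} is a qualitative counterpart of the growth
conditions under which Blair \cite{Bl} obtains logarithmic gains for microlocal
Kakeya-Nikodym norms. Sharp logarithmic gains for $L^p(M)$-norms on manifolds without
conjugate points have recently been obtained by Zhang \cite{Zh}.

We also remark that the general $L^2$-restriction bound of \cite{BGT} for geodesics is
contained in \eqref{eq:A} with $N=1$, since
$\|A\|_{L^2([0,1])}\le C\|G\|_{L^2}\le C\la^{1/4}$. On the other hand, we have made no
attempt to track the dependence of the constants on $N$ and $T$. As it stands, the
argument gives neither the logarithmic rate of \cite{BS} nor the $L^4(\gamma)$ endpoint
of \cite{CS}, both of which go beyond Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BB} V. M. Babi\v{c} and V. S. Buldyrev,
\emph{Short-wavelength diffraction theory: asymptotic methods}, Springer, Berlin, 1991.

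\bibitem{Bl} M. D. Blair,
\emph{Nonconcentration of eigenfunctions in microlocal Kakeya-Nikodym norms: a phase
space approach}, arXiv:2607.28882 (2026).

\bibitem{BS} M. D. Blair and C. D. Sogge,
\emph{Concerning Toponogov's theorem and logarithmic improvement of estimates of
eigenfunctions}, J. Differential Geom. \textbf{109} (2018), 189--221.

\bibitem{Bo} J. Bourgain,
\emph{Geodesic restrictions and $L^p$-estimates for eigenfunctions of Riemannian
surfaces}, Linear and complex analysis, Amer. Math. Soc. Transl. Ser. 2, vol. 226,
2009, 27--35.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov,
\emph{Restrictions of the Laplace-Beltrami eigenfunctions to submanifolds},
Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem{CS} X. Chen and C. D. Sogge,
\emph{A few endpoint geodesic restriction estimates for eigenfunctions},
Comm. Math. Phys. \textbf{329} (2014), 435--459.

\bibitem{Ge} P. G\'erard,
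\emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev},
ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{Ra} J. V. Ralston,
\emph{On the construction of quasimodes associated with stable periodic orbits},
Comm. Math. Phys. \textbf{51} (1976), 219--242.

\bibitem{Rez} A. Reznikov,
\emph{Norms of geodesic restrictions for eigenfunctions on hyperbolic surfaces and
representation theory}, arXiv:math/0403437 (2004).

\bibitem{S88} C. D. Sogge,
\emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators
on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem{SKN} C. D. Sogge,
\emph{Kakeya-Nikodym averages and $L^p$-norms of eigenfunctions},
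Tohoku Math. J. \textbf{63} (2011), 519--538.

\bibitem{SZ} C. D. Sogge and S. Zelditch,
\emph{On eigenfunction restriction estimates and $L^4$-bounds for compact surfaces with
nonpositive curvature}, Advances in analysis: the legacy of Elias M. Stein, Princeton
Math. Ser., vol. 50, 2014, 447--461; arXiv:1108.2726.

\bibitem{Ta} D. Tataru,
\emph{On the regularity of boundary traces for the wave equation},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 185--206.

\bibitem{Zh} C. Zhang,
\emph{Sharp logarithmic improvements for spectral projections},
arXiv:2612.01971 (2026).

\end{thebibliography}

\end{document}
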